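\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\Fix{\operatorname{Fix}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{Hierarchy and relative hyperbolicity for groups acting on hyperbolic $\Lambda$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grecianu, Myasnikov and Serbin obtained a hierarchy for certain torsion-free groups with a proper regular hyperbolic length function in $\Z^n$. We extend their theorem to an arbitrary ordered abelian group $\Lambda$ and remove all assumptions on the group except finite generation. The hierarchy is finite, starts from a word-hyperbolic group, and has virtually abelian edge groups. The group itself is hyperbolic relative to finitely generated virtually abelian subgroups.
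\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lyndon length function with values in an ordered abelian group $\Lambda$ encodes an action on a $\Lambda$-tree. For free actions, hierarchies of splittings were found by Guirardel \cite{Gu1} for finitely generated groups and $\Lambda=\R^n$, by Kharlampovich, Myasnikov, Remeslennikov and Serbin \cite{KMRS} for regular length functions in $\Z^n$, and by Kharlampovich, Myasnikov and Serbin \cite{KMS} for finitely presented groups and arbitrary $\Lambda$.

The theory of $\delta$-hyperbolic length functions was set up in \cite{GKMS}, and Grecianu, Myasnikov and Serbin \cite{GMS} proved the following structure theorem for them. Let $G$ be a finitely generated torsion-free group with a proper $\delta$-hyperbolic $\delta$-regular length function $l:G\to\Z^n$, and let $G_k$ consist of the elements whose length has height at most $k$ (see Section \ref{sec:prelim}). Assume that
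\begin{enumerate}
\item[(a)] $ht(\delta)=1$,
\item[(b)] $l(g)>0$ for $g\neq1$,
\item[(c)] $G_1$ is finitely generated and isolated (closed under taking roots).
\end{enumerate}
Then $G_1$ is word-hyperbolic, and $G_{k+1}$ is an HNN extension of $G_k$ along finitely many cyclic-by-(free abelian) subgroups of Hirsch length at most $k$. For $n=2$ they deduce that $G$ is relatively hyperbolic. They leave open which hypotheses can be dropped, and we know of no later strengthening of their theorem.

\smallskip

To state our result we need three definitions. Let $l:G\to\Lambda$ be a $\delta$-hyperbolic length function, where $\Lambda$ is now arbitrary, and let $(x\cdot y)_u$ be the associated Gromov product on $G$. We call $l$ \emph{$\delta$-proper} if $\{g\mid l(g)\le m\delta\}$ is finite for every $m\in\N$. We call $l$ \emph{coarsely $\delta$-regular} if there is $r\in\N$ such that for all $x,y,z\in G$ some $u\in G$ satisfies
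$$(x\cdot y)_u,\ (y\cdot z)_u,\ (x\cdot z)_u\le r\delta .$$
This is weaker than $\delta$-regularity, and under (a), $\delta$-properness is the properness of \cite{GMS}. Finally, a \emph{level} of $G$ is a subgroup $l^{-1}(\Delta)$, where $\Delta$ is a convex subgroup of $\Lambda$ containing $\delta$. The levels form a chain. Under (a) they are $G_1,\dots,G_n$.

We say that a group is of \emph{orbifold type} if its quotient by some finite normal subgroup is the fundamental group of a compact hyperbolic $2$-orbifold, possibly with boundary.

\begin{theorem}\label{th:main}
Let $\Lambda$ be any ordered abelian group and let $G$ be a finitely generated group with a $\delta$-hyperbolic, $\delta$-proper, coarsely $\delta$-regular length function $l:G\to\Lambda$. Then $G$ has only finitely many levels $H_1<\dots<H_s=G$, and the following hold.
\begin{enumerate}
\item $H_1$ is word-hyperbolic.
\item $H_{k+1}$ is the fundamental group of a finite graph of groups with finitely generated virtually abelian edge groups. One vertex group is $H_k$, and each of the others is finitely generated virtually abelian or of orbifold type.
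\item Every $H_k$ is hyperbolic relative to finitely many finitely generated virtually abelian subgroups. In particular, $G$ is finitely presented.
\item If $G$ is torsion-free, then every $H_k$ is isolated and every virtually abelian subgroup of $G$ is free abelian of finite rank.
\end{enumerate}
\end{theorem}

For $\Lambda=\Z^n$ the splittings can be described more precisely.

\begin{theorem}\label{th:Zn}
Let $G$ be a finitely generated group with a proper, $\delta$-hyperbolic, coarsely $\delta$-regular length function $l:G\to\Z^n$, where $ht(\delta)=1$. Then $G_1$ is word-hyperbolic and each $G_k$ is hyperbolic relative to virtually abelian subgroups of rank at most $k$. For $1\le k<n$, the group $G_{k+1}$ is obtained from $G_k$ by finitely many HNN extensions along subgroups $C\le G_k$ and finitely many amalgamations along subgroups $C\le G_k$ with groups containing $C$ with index $2$. Each $C$ is finite-by-$\Z^m$ with $m\le k$.

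If $G$ is torsion-free, then (b) and (c) hold automatically, there are no amalgamations, and the groups $C$ and the peripheral subgroups are free abelian.
\end{theorem}

The examples in Section \ref{ss:Zn} show that the rank bounds are sharp, that the amalgamations are needed, and that finite generation, regularity and condition (a) cannot be dropped.

\smallskip

As in \cite{Gu1}, we pass from one level to the next by means of an action on an $\R$-tree. For general $\Lambda$ there is no rank to induct on, which causes two difficulties. First, the next level is not known to be finitely generated. We introduce a weaker finiteness property that is inherited and still suffices for Rips theory. Second, the descent might not stop. We use the first $L^2$-Betti number to show that almost all steps are of a simple kind, and then bound the number of those steps by counting lengths modulo $2$.

Several ideas are borrowed. Counting commutators along a long segment is the method of \cite{RS}. Von Neumann dimension was used for accessibility by Linnell \cite{Li}, and lengths modulo $2$ by Gaboriau and Levitt \cite{GaL}. The last step uses the tree of cylinders of \cite{GuL} and follows Dahmani's approach to limit groups \cite{Da}.

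\section{Preliminaries}\label{sec:prelim}

\subsection{$\Lambda$-hyperbolic length functions and trees}\label{ss:lf}

A \emph{length function} $l:G\to\Lambda$ satisfies $l(1)=0$, $l(g)=l(g^{-1})\ge0$ and $l(gh)\le l(g)+l(h)$. Replacing $\Lambda$ by $\Lambda\otimes\Q$, we assume $\Lambda$ divisible. Put
$$d(x,y)=l(x^{-1}y),\qquad (x\cdot y)_u=\tfrac12\big(d(u,x)+d(u,y)-d(x,y)\big),$$
and write $(x\cdot y)$ for $(x\cdot y)_1$. The function $l$ is \emph{$\delta$-hyperbolic} if
$$(x\cdot y)_u\ge\min\{(x\cdot z)_u,(y\cdot z)_u\}-\delta\quad\text{for all }x,y,z,u\in G.$$
It is \emph{$\delta$-regular} if for all $g,h$ there are $g_c,h_c$ of length $(g\cdot h)$ with $(1\cdot g)_{g_c}=(1\cdot h)_{h_c}=0$ and $d(g_c,h_c)\le4\delta$. Taking $u=g_c$ shows that $l$ is then coarsely $\delta$-regular with $r=4$.

Let $G$ and $l$ be as in Theorem \ref{th:main}. Replacing $\delta$ by a multiple, we assume $r=1$, and we call the element $u$ in the definition a \emph{centre} of $(x,y,z)$. A centre $u$ of $(1,g,h)$ satisfies
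\begin{equation}\label{eq:centre}
l(u)\le l(g)+2\delta,\qquad |l(u)-(g\cdot h)|\le2\delta,
\end{equation}
because $l(u)-(g\cdot h)=(1\cdot g)_u+(1\cdot h)_u-(g\cdot h)_u$. So every level contains the centres of its triples. Let $\Lambda_\delta$ be the convex subgroup generated by $\delta$, and let $G_\delta=l^{-1}(\Lambda_\delta)$ be the lowest level. Put
$$B(m)=\{g\mid l(g)\le m\delta\},\qquad N=|B(40)|.$$

Call a group \emph{$N$-abelian} if it has at most $N$ torsion elements and at most $N$ commutators. Such a group has finite conjugacy classes, so by \cite{Ne} its torsion elements form a normal subgroup with torsion-free abelian quotient. It follows that each element has a non-zero power which is central. A group is \emph{elementary} if it has an $N$-abelian subgroup of finite index. Elementary groups are amenable, and the finitely generated ones are virtually abelian.

\smallskip

Let $H$ be a level. Let $\pi$ be an order-preserving homomorphism from a convex subgroup containing $\delta$ and $l(H)$ to a divisible ordered abelian group, with $\pi(\delta)=0$. Then $\pi l$ is a Lyndon length function on $H$. Hence $H$ acts without inversions on a tree $T_\pi$, spanned by the orbit of a point $o$, such that $d(o,go)=\pi l(g)$ \cite[Theorem 2.4.6]{Ch}. We call the points of $Ho$ \emph{orbit points}.

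We use the following facts from \cite[Chapters 2 and 3]{Ch}. An \emph{arc} is a non-degenerate segment, and ``fixes'' always means ``fixes pointwise''. A subtree without tripods is \emph{linear}; it can be identified with a convex set of scalars, and its isometries have the form $x\mapsto\pm x+a$. Each $g$ has a characteristic set $A_g$, a non-empty closed subtree, which contains every linear subtree on which $g$ acts as a translation. If $g$ is elliptic, then $A_g=\Fix(g)$ and the projection of $x$ to $A_g$ is the midpoint of $[x,gx]$. If $g$ is hyperbolic, then $A_g$ is linear, $A_{g^m}=A_g$ for $m\ne0$, and the projection of $x$ is the median of $g^{-1}x,x,gx$.

\subsection{The case $\Lambda=\Z^n$}\label{ss:Zn}

We order $\Z^n$ right lexicographically. The \emph{height} $ht(a)$ is the position of the last non-zero coordinate of $a$, and $l$ is \emph{proper} if all sets $\{g\mid l(g)\le(m,0,\dots,0)\}$ are finite.

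\begin{example}\rm
For $G=\Z^n$ with $l(g)=|g|$, the rank bounds of Theorem \ref{th:Zn} are attained. The same function on $\bigoplus_{i\in\N}\Z$ has infinitely many levels, so Theorem \ref{th:main} needs finite generation. For $G=\Z/2*\Z/2$ with $l=(0,\text{word length})$ we have $G_1=1$, and $G$ is not an HNN extension.
\end{example}

\begin{example}\rm
Let $\Gamma$ be any finitely generated torsion-free group, for instance one that is not finitely presented. The function with $l(g)=(0,1)$ for all $g\neq1$ satisfies every hypothesis of \cite{GMS} except regularity.

Next let $G=\Gamma\times\Z$, and let $S$ be the set of elements with odd second coordinate. The Cayley graph is complete bipartite, so its Gromov products are integers. Hence $l(g)=(0,|g|_S)$, with $\delta=(0,2)$, satisfies every hypothesis of \cite{GMS} except (a).
\end{example}

\subsection{Splittings}

A \emph{splitting} is a decomposition as a finite graph of groups. It is \emph{relative} to a subgroup if that subgroup is conjugate into a vertex group.

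For a countable group $K$ put $b(K)=b_1^{(2)}(K)-1/|K|\in[-1,\infty]$. This number is finite for finitely generated $K$, and $b_1^{(2)}$ vanishes for amenable groups \cite{Lu}. For a splitting with amenable edge groups, the Mayer--Vietoris sequence and additivity of dimension give (see \cite{CHK})
\begin{equation}\label{eq:b}
b(K)=\sum_v b(K_v)+\sum_e\frac1{|K_e|}.
\end{equation}
Fix a vertex $v_0$, and pair every other vertex $v$ with the edge $e$ leading towards $v_0$ in a maximal subtree. Since $b(K_v)+1/|K_e|\ge0$, we get
\begin{equation}\label{eq:mono}
b(K)\ge b(K_{v_0})+\sum_{v\ne v_0,\ K_v\text{ infinite}}b(K_v)\ge b(K_{v_0}).
\end{equation}
For a non-trivial one-edge splitting over a group of order at most $N$, formula \eqref{eq:b} gives $b(K)\ge b(K_{v_0})+\frac1{2N}$.

Call an action on an $\R$-tree \emph{$N$-stable} if, whenever a subgroup $A$ with $|A|>N$ fixes an arc, $\Fix(A)$ is linear and every element fixing an arc of $\Fix(A)$ fixes $\Fix(A)$. Such an action satisfies the ascending chain condition, and its tripods and unstable arcs have stabilizers of order at most $N$. So the following is a special case of Guirardel's theorem.

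\begin{theorem}[{\cite[Theorem 5.1]{Gu2}}]\label{th:Gui}
Let $K$ act minimally, non-trivially and $N$-stably on an $\R$-tree $Y$. Suppose $K$ is generated by a finite set and subgroups $K_1,\dots,K_p$, each fixing a point. Then either $K$ has a non-trivial one-edge splitting relative to the $K_i$ over a group of order at most $N$, or $Y$ is covered by an invariant family of closed subtrees, called \emph{pieces}, as follows. Distinct pieces share at most one point, each arc is covered by finitely many pieces, and each piece is
\begin{itemize}
\item an arc, or
\item a line, on which its stabilizer acts through a finitely generated group with dense orbits, or
\item a \emph{Seifert piece}: a non-linear tree on which its stabilizer, modulo the kernel, acts dually to an arational measured foliation on a compact $2$-orbifold.
\end{itemize}
\end{theorem}

Let $Q$ be the stabilizer of a Seifert piece. The kernel fixes a tripod, so it has order at most $N$. The orbifold is hyperbolic, so its Euler characteristic is at most $-\frac1{84}$. Thus $Q$ is of orbifold type and $b(Q)\ge\frac1{84N}$. Stabilizers in $Q$ of points of the piece are virtually cyclic.

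The \emph{skeleton} is the bipartite tree whose vertices are the pieces and the points lying in two or more pieces, with adjacency given by inclusion. It has finite quotient and gives a splitting relative to the $K_i$ \cite[Lemmas 1.14, 1.15]{Gu2}.

Now drop the assumptions that the action is minimal and non-trivial, and assume $b(K)<\infty$. Split $K$ over a group of order at most $N$ relative to the $K_i$, if this can be done non-trivially. Each vertex group is finitely generated relative to conjugates of the $K_i$ \cite[Lemma 1.12]{Gu2}, so we may continue with the vertex groups. The process stops, because $b$ drops by at least $\frac1{2N}$ each time. We call the result the \emph{first-stage splitting}.

Each of its vertex groups $U$ either fixes a point of $Y$ or, by Serre's lemma, contains a hyperbolic element. In the second case the minimal subtree of $U$ is covered by pieces. Refining by the skeleta gives the \emph{standard splitting} of $K$. It is relative to the $K_i$. Its vertex groups are point stabilizers and piece stabilizers in the groups $U$. Each of its edge groups is finite or is the stabilizer of a point of a piece in a piece stabilizer.

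\begin{lemma}\label{le:fgtrans}
In this situation, if an $N$-abelian subgroup $X\le K$ acts on a line of $Y$ by translations, then its image in $\R$ is finitely generated.
\end{lemma}
\begin{proof}
We may assume that some central $z\in X$ translates non-trivially. Consider the Bass--Serre tree of the standard splitting. Its edge stabilizers fix points of $Y$. If $z$ is hyperbolic in this tree, then $X$ preserves its axis and acts on it through a finitely generated group. The kernel fixes an edge, so it has trivial image in $\R$.

Otherwise $z$ fixes exactly one vertex, and $X$ fixes it too. This vertex is a line piece or a Seifert piece. Its stabilizer acts on the piece through a finitely generated virtually abelian group or a word-hyperbolic group. In both cases the image of $X$ is finitely generated.
\end{proof}

We also need two facts on finitely generated relatively hyperbolic groups. Every group is regarded as hyperbolic relative to itself.
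\begin{enumerate}
\item[(H1)] \cite[Theorem 0.1]{Da} An amalgam or HNN extension over a finite group is hyperbolic relative to the peripheral subgroups of the vertex groups. An amalgam or HNN extension which identifies a peripheral subgroup $P$ with a subgroup of another, non-conjugate, peripheral subgroup is hyperbolic relative to the peripheral subgroups other than $P$.
\item[(H2)] \cite{Os1,Os2} An infinite finitely generated virtually abelian subgroup is either conjugate into a peripheral subgroup, or lies in a maximal virtually cyclic subgroup which can be added to the peripheral family. If the peripheral subgroups are finitely presented, so is the group.
\end{enumerate}

\section{The structure of groups with $\Lambda$-valued hyperbolic length functions}

Throughout this section $G$ and $l$ are as in Theorem \ref{th:main}, with the conventions of Section \ref{ss:lf}.

\subsection{Elementary subgroups}

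Let $F\ni1$ be a finite symmetric subset of $G$, and let $M=\max l(F)$. We say that $y\in G$ \emph{directs} $F$ if $(y\cdot gy)\ge M+2\delta$ for all $g\in F$. We then put
$$\beta(x)=d(y,x)-l(y)=l(x)-2(x\cdot y).$$

\begin{lemma}\label{le:bus}
Suppose $y$ directs $F$.
\begin{enumerate}
\item If $g\in F$ and $l(x)\le M+2\delta$, then $|\beta(gx)-\beta(g)-\beta(x)|\le2\delta$.
\item At most $|B(3m+10)|$ elements $g\in F$ satisfy $|\beta(g)|\le m\delta$.
\end{enumerate}
Consequently, a subgroup is $N$-abelian if each of its finite subsets is conjugate into a directed set.
\end{lemma}
\begin{proof}
(1) We have $\beta(gx)-\beta(g)=l(x)-2(x\cdot g^{-1}y)$. Both $(x\cdot y)$ and $(x\cdot g^{-1}y)$ are at most $l(x)\le(y\cdot g^{-1}y)$. By hyperbolicity they differ by at most $\delta$.

(2) Let $F'$ be the set in question. The function
$$\rho(x,x')=(x\cdot x')_y-l(y)=\tfrac12\big(\beta(x)+\beta(x')-d(x,x')\big)$$
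satisfies the hyperbolicity inequality. Choose $g_0\in F'$ minimizing $\rho(1,g_0)$, and let $u$ be a centre of $(1,g_0,y)$. Then $l(u)\le M+2\delta$. Since $\rho(x,u)=\beta(u)-(x\cdot y)_u$, both $\rho(1,u)$ and $\rho(g_0,u)$ are at least $\beta(u)-\delta$. So for $g\in F'$ we have $\rho(1,g)\ge\rho(1,g_0)\ge\beta(u)-2\delta$. By (1),
$$\rho(g,gu)\ge\rho(1,u)+\beta(g)-\delta\ge\beta(u)-(m+2)\delta .$$
Hyperbolicity along the chain $u,1,g,gu$ gives $\rho(u,gu)\ge\beta(u)-(m+4)\delta$. Therefore
$$d(u,gu)=\beta(u)+\beta(gu)-2\rho(u,gu)\le(3m+10)\delta,$$
that is, $u^{-1}F'u\subseteq B(3m+10)$.

If $F$ contains all powers of a torsion element $g$, then (1) gives $|\beta(g)|\le2\delta$. If $F$ contains all subwords of a commutator $c=ghg^{-1}h^{-1}$, then (1) gives $|\beta(c)|\le10\delta$. The last assertion now follows from (2) with $m=10$.
\end{proof}

\begin{lemma}\label{le:tree}
Let a level $H$ act on a tree $T_\pi$.
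\begin{enumerate}
\item The median of three orbit points is an orbit point. Every branch point is an orbit point.
\item Tripod stabilizers have order at most $N$.
\item A subgroup is $N$-abelian if each of its finite subsets fixes an arc, or if it acts by translations on a non-degenerate linear subtree containing an orbit point.
\item If $g$ has infinite order, then $A_g$ is linear, contains an orbit point, and equals $A_{g^m}$ for all $m\ne0$.
\item If $T_\pi$ is an $\R$-tree, the action is $N$-stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u$ is a centre of $(x,y,z)$, then $uo$ is the median of $xo,yo,zo$. Since the orbit spans the tree, every branch point is such a median.

We record a consequence:
\begin{equation}\label{eq:ext}
\begin{gathered}
\text{a finite set $F$ fixing an arc $[p,q]$ fixes}\\
\text{an arc $[p,x]\supseteq[p,q]$ with $x$ an orbit point.}
\end{gathered}
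\end{equation}
Indeed, take an orbit point $x'$ with $q\in[p,x']$. Each $g\in F$ fixes $[p,x']$ up to the median of $p,x',gx'$. This median lies in $[q,x']$ and is either $x'$ or a branch point. Let $x$ be the one of these medians nearest to $p$.

(2) Extend the legs of the tripod to orbit points $y_1o,y_2o,y_3o$. After conjugating, $1$ is a centre of $(y_1,y_2,y_3)$. If $g$ fixes the tripod, then $\pi l(g)=0$ and $\pi((y_i\cdot g^{\pm1}y_i))>0$, so each $y_i$ directs $\{1,g,g^{-1}\}$. As $(y_i\cdot y_j)\le\delta$ for $i\ne j$, at most one $i$ has $(g\cdot y_i)>2\delta$, and likewise for $g^{-1}$. For a remaining index $i$ and $y=y_i$ we get
$$2l(g)-8\delta\le\beta(g)+\beta(g^{-1})\le2\delta.$$
Hence $g\in B(5)$.

(3) Let $F\ni1$ be a finite symmetric subset. If $F$ fixes an arc, then by \eqref{eq:ext} a conjugate of $F$ fixes an initial arc of some $[o,yo]$, and $y$ directs this conjugate. Otherwise we are in the second case, and after conjugating $o$ lies on the linear subtree. Let $h\in F$ have the largest translation length $\pi l(h)>0$. Then $\pi((h^3\cdot gh^3))\ge2\pi l(h)$ for $g\in F$, so $h^3$ directs $F$. Lemma \ref{le:bus} applies in both cases.

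(4) Linearity follows from (2). Suppose $A_g\neq A_{g^m}$. Then $g$ is elliptic and acts on the linear tree $A_{g^m}$ as a non-trivial reflection. By \eqref{eq:ext}, $z=g^2$ fixes an orbit point moved by $g$, and after conjugating this point is $o$. Then $z$ fixes the arc $[o,go]$, so $y=g$ directs $\{z^i\mid |i|\le N+1\}$. We have $\beta(z)=0$ and
$$\beta(z^i)=l(g^{2i-1})-l(g)=\beta(z^{1-i}).$$
By Lemma \ref{le:bus}(1), $|\beta(z^i)|\le\delta$ for $1\le i\le N+1$. This contradicts Lemma \ref{le:bus}(2).

Since $A_{g^2}=A_g$, the projection of $o$ to $A_g$ is the median of $g^{-1}o,o,go$ in the elliptic case as well as the hyperbolic one. It is an orbit point by (1).

(5) Let $|A|>N$ and let $I\subseteq\Fix(A)$ be an arc. The stabilizer $A'$ of $I$ is $N$-abelian, so some $z\in A$ of infinite order is central in $A'$. Then $A'$ preserves the linear tree $A_z\supseteq\Fix(A)$. It fixes an arc of $A_z$, so it fixes $A_z$.
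\end{proof}

Let $X\le H$ be infinite elementary. Any two elements of infinite order in $X$ have commuting non-trivial powers $g,h$. Then $g^2$ acts on $A_h$ as a translation, so $A_h\subseteq A_{g^2}=A_g$, and by symmetry $A_h=A_g$. Thus all elements of infinite order in $X$ have the same characteristic set. We denote it by $A_X$. It is $X$-invariant.

\begin{lemma}\label{le:bottom}
Every elementary subgroup of $G_\delta$ is virtually cyclic. If $G_\delta$ is finitely generated, it is word-hyperbolic.
\end{lemma}
\begin{proof}
We may assume $\delta>0$, since otherwise $G_\delta$ is finite. Let $A\le G_\delta$ be infinite and $N$-abelian, with a central element $z$ of infinite order. For $g\in A$ we have $(z^i\cdot gz^i)\ge l(z^i)-l(g)$. By properness, every finite symmetric set $F\ni1$ in $A$ is directed by a power of $z$.

Fix $m$ with $z^0,\dots,z^N\in B(m)$. Let $g_1,\dots,g_s\in A\cap B(n)$ lie in distinct cosets of $\langle z\rangle$, and let $F$ contain all $z^a$ and $g_iz^a$ with $|a|\le N(n+1)$. By Lemma \ref{le:bus}(2), some $w=z^a$ with $0\le a\le N$ has $|\beta(w)|>10\delta$. Multiplying an element of $F$ by $w$ or $w^{-1}$, we can therefore change $\beta$ in either direction by an amount between $6\delta$ and $(m+2)\delta$. Starting from $g_i$, in at most $n$ steps we reach an element with $|\beta|\le(m+2)\delta$. Hence $s\le|B(3m+16)|$, and $\langle z\rangle$ has finite index in $A$.

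For the second assertion (compare \cite{GKMS,GMS}), let $\theta:\Lambda_\delta\to\R$ be the order-preserving homomorphism with $\theta(\delta)=1$. Let $M$ bound the lengths of a finite generating set. Given $g\in G_\delta$, take a path $1=g_0,\dots,g_k=g$ in the Cayley graph and centres $u_i$ of $(1,g,g_i)$, with $u_0=1$ and $u_k=g$. By \eqref{eq:centre}, $l(u_i)$ goes from $0$ to $l(g)$ in steps of size at most $M+4\delta$. Since $(u_i\cdot g)\ge l(u_i)-\delta$, hyperbolicity gives
$$d(u_i,u_j)\le|l(u_i)-l(u_j)|+4\delta.$$
So we can select from the $u_i$ a sequence joining $1$ to $g$ in at most $\theta l(g)+2$ steps, whose lengths are bounded by a fixed multiple of $\delta$. By properness, $\theta d$ is quasi-isometric to the word metric. A hyperbolic metric space embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS}. Hence the Cayley graph embeds quasi-isometrically in such a space, and so is hyperbolic.
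\end{proof}

\subsection{Auxiliary result}

The aim of this subsection is Proposition \ref{pr:step}, which describes one step of the hierarchy.

Let $\bar l$ be the composition of $l$ with the projection to $\bar\Lambda=\Lambda/\Lambda_\delta$, and let $T$ be the corresponding tree for $G$. For a level $H$, let $L(H)$ be the subgroup generated by $\bar l(H)$. By \eqref{eq:centre}, the image in $\bar\Lambda$ of every Gromov product in $H$ has the form $\bar l(u)$ with $u\in H$. For $X\le G$ and a subgroup $W\le\bar\Lambda$, put
$$X[W]=\{g\in X\mid\bar l(g)\in W\}.$$
``For large $W$'' means ``for all subgroups $W$ containing some fixed finite set''.

\begin{lemma}\label{le:trunc}
Let $X$ be elementary and $t\in G$. For large $W$, the set $X[W]$ is a subgroup and $(tXt^{-1})[W]=tX[W]t^{-1}$.
\end{lemma}
\begin{proof}
This is clear if $X$ is finite. Otherwise each $g\in X$ acts on $A_X\subseteq T$ as $x\mapsto\pm x+a(g)$, and $X_W=\{g\in X\mid a(g)\in W\}$ is a subgroup. It suffices to show, for each $p\in T$, that $\{g\in X\mid d(p,gp)\in W\}=X_W$ for large $W$, and then to take $p=o$ and $p=t^{-1}o$.

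Let $q$ be the projection of $p$ to $A_X$. Once $W$ contains the coordinate of $q$, we have $d(q,gq)\in W$ if and only if $a(g)\in W$. Moreover $d(p,gp)=d(q,gq)+2d(p,q)$, unless $g$ fixes an initial arc of $[q,p]$. The exceptional elements, if any, form an $N$-abelian group. None of them has infinite order, since they fix points outside $A_X$. So there are finitely many, and for large $W$ they belong to both sets.
\end{proof}

Call a level $H$ \emph{almost finitely generated} if there are finite sets $S\subseteq H$, $\Omega\subseteq\bar\Lambda$ and elementary subgroups $X_1,\dots,X_r\le H$ such that, for all subgroups $K\le H$ and $W\le\bar\Lambda$,
\begin{equation}\label{eq:afg}
S\subseteq K,\quad\Omega\subseteq W,\quad K\cap X_j=X_j[W]\text{ for all }j\quad\Longrightarrow\quad K=H.
\end{equation}
A finitely generated level has this property with $r=0$. We may always take $\Omega\subseteq L(H)$. Indeed, if $W$ contains the finitely generated group $\langle\Omega\rangle\cap L(H)$, then $(W\cap L(H))+\langle\Omega\rangle$ contains $\Omega$ and meets $L(H)$ in the same subgroup as $W$ does.

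At the cost of enlarging $S$ and $\Omega$, Lemma \ref{le:trunc} allows two changes to the $X_j$.
\begin{enumerate}
\item[(M1)] Replace $X_j$ by $tX_jt^{-1}$ with $t\in H$, and add $t$ to $S$.
\item[(M2)] Replace $X_j$ by a subgroup $X'$ such that $X_j=\langle F\rangle X'$ with $F$ finite, and add $F$ to $S$.
\end{enumerate}
For (M2), note that for large $W$ both $K\cap X_j$ and $X_j[W]$ are subgroups containing $F$. So they coincide if their intersections with $X'$ do.

\begin{lemma}\label{le:afg}
Let $H$ be almost finitely generated. Then
\begin{enumerate}
\item $H$ is generated by $S$ and the $X_j$;
\item for some $h\in H$, every element of $\bar l(H)$ is at most a multiple of $\bar l(h)$;
\item $L(H)/2L(H)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $W=\bar\Lambda$ in \eqref{eq:afg}. Next, let $W_0\le L(H)$ be generated by $\Omega$ and $\bar l(S)$. If $W\supseteq W_0$ and $H[W]$ is a subgroup, then \eqref{eq:afg} gives $H[W]=H$. Taking for $W$ the convex hull of $W_0$ proves (2). Since Gromov products in $H$ map into $L(H)$, the function $\bar l$ induces a homomorphism $H\to L(H)/2L(H)$. Taking $W=W_0+2L(H)$ proves (3).
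\end{proof}

For the rest of this subsection, let $H\ne G_\delta$ be an almost finitely generated level with $b(H)<\infty$. Take $h$ as in Lemma \ref{le:afg}(2). Let $\pi$ be the order-preserving homomorphism from the convex subgroup generated by $l(h)$ to $\R$ with $\pi l(h)=1$. Then $\pi(\delta)=0$, so $\pi$ is also defined on $L(H)$. The group $H$ acts $N$-stably on the $\R$-tree $Y=T_\pi$. The stabilizer $H^-$ of $o$ is the largest level properly contained in $H$.

Theorem \ref{th:Gui} does not yet apply to $H$, because some $X_j$ might translate a line of $Y$ through an infinitely generated group. We now exclude this.

\begin{lemma}\label{le:key}
The subgroups $X_j$ can be chosen inside $H^-$. In particular, $H$ is generated by $H^-$ and a finite set.
\end{lemma}
\begin{proof}
By (M2), replace each finite $X_j$ by the trivial group. If $X_j$ is infinite, use (M1) and (M2) to arrange that $o\in A_{X_j}\subseteq Y$ and that $X_j$ acts on $A_{X_j}$ by translations, through a homomorphism $\tau_j:X_j\to\R$. If $\tau_j(X_j)$ is finitely generated, replace $X_j$ by $\ker\tau_j\le H^-$.

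Let $J$ be the set of remaining indices, and suppose $J\ne\varnothing$. For $j\in J$, the group $X_j$ is $N$-abelian, $A_{X_j}$ is a line, $\tau_j(X_j)$ is dense, and $\pi l=|\tau_j|$ on $X_j$. We shall embed $H$ in a group to which Lemma \ref{le:fgtrans} applies.

\emph{Step 1: two $H$-translates $Z,Z'$ of these lines that share an arc are equal.} Take $g,g'\in H$ with axes $Z,Z'$ and very small translation lengths. Then the commutators $[g^i,g']$, $0\le i\le N$, fix a common arc $I\subseteq Z\cap Z'$ longer than both translation lengths. If two of them coincide, then $g'$ commutes with a non-trivial power of $g$, so $Z=Z'$. Otherwise the stabilizer $A$ of $I$ has order greater than $N$. Since $I\cap g^{\pm1}I$ are arcs, $N$-stability shows that $g$ preserves the linear tree $\Fix(A)$. Hence $Z=\Fix(A)$, and likewise $Z'=\Fix(A)$.

\emph{Step 2: a larger group.} Let $V_0=\langle\pi(\Omega)\rangle\le\R$ and $P=V_0\times\prod_{j\in J}X_j$. Define $\tau:P\to\R$ by $\tau(v,(x_j))=v+\sum\tau_j(x_j)$. Let $\widehat H$ be the fundamental group of the graph of groups with two vertex groups $H,P$, joined by one edge with group $X_j$ for each $j\in J$. By \eqref{eq:b}, $b(\widehat H)=b(H)<\infty$.

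Let $K\le\widehat H$ be generated by $H^-$, $\ker\tau$, $S$, $V_0$ and the stable letters. Put $V=\tau(K\cap P)$ and $W=\{\lambda\in L(H)\mid\pi(\lambda)\in V\}$. Then $\Omega\subseteq W$ and $K\cap P=\tau^{-1}(V)$. Hence $K\cap X_j=\tau_j^{-1}(V)=X_j[W]$ for $j\in J$, while $K\cap X_j=X_j=X_j[W]$ for $j\notin J$. By \eqref{eq:afg}, $K\cap H=H$, and so $K=\widehat H$. Thus $\widehat H$ is generated by $H^-$, $\ker\tau$ and a finite set.

\emph{Step 3: a larger tree.} Let $\mathcal T$ be the Bass--Serre tree of $\widehat H$. Place a copy $Y_v$ of $Y$ at each vertex $v$ of type $H$, and a copy $Y_v$ of $\R$, with $P$ acting through $\tau$, at each vertex of type $P$. For each edge, glue the copy of $A_{X_j}$ equivariantly to the copy of $\R$. The result is an $\R$-tree $\widehat Y$ with an action of $\widehat H$, in which $H^-$ and $\ker\tau$ fix points. Every arc is covered by finitely many $Y_v$.

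Call the line belonging to an edge \emph{special}. For a non-empty $Q\subseteq\widehat Y$, the vertices $v$ with $Q\subseteq Y_v$ form a subtree $\mathcal T_Q$, and the lines of its edges contain $Q$. By Step 1, special lines that share an arc are therefore equal. So an element fixing an arc of a special line fixes that line.

We claim that the action on $\widehat Y$ is $N$-stable. Let a subgroup $A$ with $|A|>N$ fix an arc. If $A$ fixes an edge of $\mathcal T$, it acts on the line of that edge by translations, and hence fixes this line.

Suppose first that $A$ fixes no special line, and hence no edge. Take an arc $I\subseteq\Fix(A)$ lying in some $Y_v$. Then $\mathcal T_I=\{v\}$, the vertex $v$ has type $H$, and $A$ fixes $v$. For $p\in\Fix(A)$, the $A$-invariant subtree $\mathcal T_{\{p\}}$ contains $v$, since $A$ fixes no edge. So $\Fix(A)\subseteq Y_v$. An element fixing an arc $I'\subseteq\Fix(A)$ fixes $\mathcal T_{I'}=\{v\}$. The required properties now follow from the $N$-stability of $Y$.

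Suppose next that $A$ fixes a special line $R$. It suffices to show that $\Fix(A)=R$. If not, $A$ fixes an arc $I$ which lies in some vertex space and meets $R$ exactly in an endpoint. The subtrees $\mathcal T_R$ and $\mathcal T_I$ are $A$-invariant and share no edge, so $A$ fixes the vertex $v$ of $\mathcal T_R$ nearest to $\mathcal T_I$. If $v\in\mathcal T_I$, then $A$ fixes $R\cup I\subseteq Y_v$. Otherwise $A$ fixes the first edge from $v$ towards $\mathcal T_I$, and so it fixes a second line of $Y_v$. In both cases $A$ fixes a tripod in $Y_v$, contrary to Lemma \ref{le:tree}(2). This proves the claim.

Lemma \ref{le:fgtrans}, applied to $\widehat H$, now shows that $\tau_j(X_j)$ is finitely generated for $j\in J$. This is a contradiction.
\end{proof}

\begin{prop}\label{pr:step}
Let $H\ne G_\delta$ be an almost finitely generated level with $b(H)<\infty$.
\begin{enumerate}
\item $H$ has a splitting with elementary edge groups in which one vertex group is $H^-$ and the others are elementary or of orbifold type.
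\item $H^-$ is almost finitely generated, and $b(H^-)\le b(H)$.
\item Either $b(H^-)\le b(H)-\frac1{84N}$, or $L(H)/L(H^-)$ is finitely generated.
\item If all elementary subgroups of $H^-$ are finitely generated, then so are those of $H$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{le:key}, $H$ has a standard splitting relative to $H^-$. By Lemma \ref{le:tree}(3), stabilizers of arc pieces and line pieces are elementary. So is the stabilizer $H_y$ of a point $y$ outside the orbit, as there are only two directions at $y$. In particular, all edge groups are elementary. If $y$ is an orbit point and $U$ is a vertex group of the first-stage splitting, then $U\cap H_y$ is finite or equal to $H_y$. So every vertex group is elementary, of orbifold type, or conjugate to $H^-$.

If $H^-$ is elementary, attach a new vertex with group $H^-$ by an edge with group $H^-$. If not, then $H^-$ fixes no direction at $o$, so every $H^-$-invariant subtree of $Y$ contains $o$. Also $H^-$ fixes exactly one vertex of the Bass--Serre tree. This vertex is not a piece, because point stabilizers in piece stabilizers are elementary. Hence its group fixes $o$ and equals $H^-$. By uniqueness, no other orbit of vertices carries a conjugate of $H^-$.

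\smallskip
(2) The inequality is \eqref{eq:mono}. Present the splitting by vertex groups $H_v$, with $H_{v_0}=H^-$, and by subgroups $C_e\le H_v$ and elements $t_e$ with $t_e^{-1}C_et_e\le H_w$, for each edge $e$ from $v$ to $w$. Here $t_e=1$ on a maximal subtree. Take data $S,\Omega,X_j$ for $H$ with all $X_j\le H^-$. We may assume that $S$ consists of the $t_e$ and of elements of the vertex groups.

As data for $H^-$ take the set $S\cap H^-$, and the subgroups $X_j$ together with the edge groups at $v_0$. Let $W$ be large, and let $K^-\le H^-$ satisfy the hypothesis of \eqref{eq:afg} for these data. Put $K_{v_0}=K^-$. For $v\ne v_0$, put $K_v=H_v[W]$ if $H_v$ is elementary, and $K_v=H_v$ otherwise.

By Lemma \ref{le:trunc}, the $K_v$ are subgroups. They satisfy $K_v\cap C=C[W]$ for every edge group $C$ at $v$; at a vertex of orbifold type this holds because $C$ is finitely generated, so that $C[W]=C$. Moreover $t_e^{-1}C_e[W]t_e=(t_e^{-1}C_et_e)[W]$. Thus the $K_v$ and $C_e[W]$ form a graph of subgroups whose reduced words remain reduced in $H$. By the normal form theorem, the group $K$ generated by all $K_v$ and $t_e$ satisfies $K\cap H^-=K^-$.

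Now $S\subseteq K$, $\Omega\subseteq W$ and $K\cap X_j=K^-\cap X_j=X_j[W]$. Hence $K=H$, and so $K^-=H^-$.

\smallskip
(3) Suppose the first-stage splitting is non-trivial, and let $U\supseteq H^-$ be one of its vertex groups, up to conjugacy. As in (1), $H^-$ is a vertex group of a splitting of $U$ over elementary groups. So $b(H^-)\le b(U)\le b(H)-\frac1{2N}$. If a Seifert piece occurs, \eqref{eq:mono} gives $b(H^-)\le b(H)-\frac1{84N}$. Assume that neither happens.

Put $\mu(go,g'o)=\bar l(g^{-1}g')+L(H^-)$. A Gromov product in $H$ that is killed by $\pi$ has image $\bar l(u)$ with $u\in H^-$. Hence $\mu$ is well defined on pairs of orbit points and is additive along segments. Its values generate $L(H)/L(H^-)$.

Let $Z$ be a linear subtree whose stabilizer acts on it through a finitely generated group, with finitely many orbits of orbit points. Then the values of $\mu$ on $Z$ generate a finitely generated group. To see this, orient $Z$, give $\mu$ the corresponding sign, and fix an orbit point $x\in Z$. The translations form a finitely generated group with finitely many orbits of orbit points, and $\gamma\mapsto\mu(x,\gamma x)$ is a homomorphism on this group. Its image and finitely many further values generate all the values.

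This settles the case where $Y$ is linear, since $H$ is generated by $H^-$ and a finite set $S$. Otherwise every orbit point is a branch point. Each direction at $o$ contains an orbit point, so the orbit points are not equidistant from any point, and $H$ has no fixed point. The action is then minimal, because axes contain orbit points. So $Y$ is covered by arc pieces and line pieces.

Each orbit point lies in at least two pieces, and the skeleton has finite quotient. Hence an arc piece contains finitely many orbit points, and a line piece is a subtree $Z$ as above. A point shared by a line piece and another piece is an orbit point. Therefore each $[o,so]$, $s\in S$, is cut by orbit points into finitely many segments, each lying in a line piece or having no interior orbit point. Thus the values of $\mu$ on these segments generate a finitely generated group.

Finally, every $[o,go]$ is covered by finitely many translates of the segments $[o,so]$. By Lemma \ref{le:tree}(1), the endpoints of the intersections are orbit points. So this finitely generated group is all of $L(H)/L(H^-)$.

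\smallskip
(4) Let $X\le H$ be infinite elementary. The kernel of its action on $A_X\subseteq Y$ fixes an orbit point, so it is conjugate into $H^-$. The image is finitely generated by Lemma \ref{le:fgtrans}.
\end{proof}

\subsection{Proof of the main theorem}

We need one more lemma, which carries relative hyperbolicity up the hierarchy. Let $\mathcal R$ be the class of finitely generated subgroups of $G$ that are hyperbolic relative to finitely many finitely generated elementary subgroups.

\begin{lemma}\label{le:comb}
Suppose $G_\delta$ is word-hyperbolic. Let $K\le G$ have a splitting with elementary edge groups and with vertex groups in $\mathcal R$. If all elementary subgroups of $K$ are finitely generated, then $K\in\mathcal R$.
\end{lemma}
\begin{proof}
Every infinite elementary $X\le G$ lies in a unique maximal elementary subgroup $E(X)$, which is its own normalizer. Indeed, any elementary overgroup of $X$ preserves $A_X\subseteq T$, and so does its normalizer. If $A_X$ is non-degenerate, let $E(X)$ be its setwise stabilizer, which is elementary by Lemma \ref{le:tree}(3). If $A_X$ is a point, its stabilizer is a conjugate of the hyperbolic group $G_\delta$. We then let $E(X)$ be the maximal virtually cyclic subgroup of this conjugate containing $X$.

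By (H1) we may assume that all edge groups are infinite. Label each edge $e$ of the Bass--Serre tree by $E(K_e)$. A \emph{cylinder} is a maximal subtree whose edges have the same label. Vertices and cylinders, joined by inclusion, form a bipartite tree with finite quotient.

Let $C$ be a cylinder with label $E$. Its stabilizer $K_C$ normalizes $E$, so it lies in $E$ and is elementary. For $v\in C$, the edge group $K_v\cap K_C$ equals $K_v\cap E$, a maximal elementary subgroup of $K_v$. Distinct cylinders through $v$ give distinct subgroups. So distinct edges at $v$ in the quotient graph carry subgroups that are not conjugate in $K_v$.

By (H2) and maximality, we may assume that these subgroups are all peripheral in $K_v$. Regard each $K_C$ as hyperbolic relative to itself, and attach the edges one at a time. Each edge identifies a previously unused peripheral subgroup with a subgroup of some $K_C$. By (H1), $K\in\mathcal R$.
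\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $H^0=G$, and put $H^{i+1}=(H^i)^-$ as long as $H^i\ne G_\delta$. By Proposition \ref{pr:step}(2), each $H^i$ is almost finitely generated and
$$\infty>b(H^0)\ge b(H^1)\ge\dots\ge-1.$$

Suppose the sequence is infinite. By Proposition \ref{pr:step}(3), there is $i_0$ such that $L(H^i)/L(H^{i+1})$ is finitely generated for all $i\ge i_0$. Put $L=L(H^{i_0})$, and let $\Delta_i$ be the convex hull of $L(H^i)$. The group $L/(L\cap\Delta_i)$ is torsion-free. It is finitely generated, being a quotient of $L/L(H^i)$. Its rank is at least $i-i_0$, because the lengths of elements $h_j\in H^j\setminus H^{j+1}$, for $i_0\le j<i$, lie in distinct archimedean classes above $\Delta_i$. So $L$ maps onto $\Z^{i-i_0}$ for every $i$, and $L/2L$ is infinite. This contradicts Lemma \ref{le:afg}(3).

Hence the sequence ends at $G_\delta$, and it contains every level. By Lemma \ref{le:afg}(1), $G_\delta$ is generated by a finite set and finitely many elementary subgroups. By Lemma \ref{le:bottom}, these are virtually cyclic and $G_\delta$ is word-hyperbolic. This proves (1).

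Going up the chain, Proposition \ref{pr:step}(4) shows that all elementary subgroups of $G$ are finitely generated, and hence virtually abelian. Now (2) is Proposition \ref{pr:step}(1), and (3) follows by induction from Lemma \ref{le:comb}.

Finally, let $G$ be torsion-free. A level $l^{-1}(\Delta)$ is the stabilizer of $o$ in the tree associated with $\Lambda\to\Lambda/\Delta$, so it is isolated by Lemma \ref{le:tree}(4). A virtually abelian subgroup $X\ne1$ is elementary, and all its elements act on $A_X\subseteq T$ as translations. If $A_X$ is non-degenerate, then $X$ is $N$-abelian and torsion-free, hence abelian. Otherwise $X$ is conjugate into $G_\delta$, so it is torsion-free and virtually cyclic, hence cyclic. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Zn}]
Theorem \ref{th:main} applies, and the levels are the $G_k$. Let $X\le G_k$ be infinite elementary, and consider its action on $A_X\subseteq T$. The kernel is conjugate into $G_1$, so it is virtually cyclic. The translation lengths lie in $\Q^{k-1}$. Hence $X$ has rank at most $k$.

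Let $\pi$ be the $(k+1)$-st coordinate, and let $G_{k+1}$ act on the $\R$-tree $T_\pi$. Distances between orbit points are integers, and all branch points are orbit points. So $T_\pi$ is simplicial with vertex set $G_{k+1}/G_k$. It has finitely many orbits of edges, since $G_{k+1}$ is finitely generated. The subgroup $C$ fixing an edge at $o$ is a finitely generated $N$-abelian subgroup of $G_k$, so it is finite-by-$\Z^m$ with $m\le k$. An orbit of edges contributes an amalgamation with a group containing $C$ with index $2$ if its edges are inverted, and a stable letter otherwise.

Suppose $G$ is torsion-free. By Lemma \ref{le:tree}(4), no edge is inverted. Condition (b) holds because $l^{-1}(0)$ is a finite subgroup. The remaining assertions follow from parts (1) and (4) of Theorem \ref{th:main}.
\end{proof}

\begin{corollary}
Let a finitely generated group $G$ act isometrically on a geodesic $\delta$-hyperbolic $\Lambda$-metric space whose Gromov products lie in $\Lambda$. Suppose that, for some point $x$, all sets $\{g\mid d(x,gx)\le m\delta\}$ are finite and every point is within a fixed multiple of $\delta$ of $Gx$. Then $G$ is hyperbolic relative to finitely generated virtually abelian subgroups.
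\end{corollary}
\begin{proof}
Given $p,q,s\in Gx$, take $w$ on a segment $[p,q]$ with $d(p,w)=(q\cdot s)_p$. By hyperbolicity, the three Gromov products of $p,q,s$ at $w$ are at most $\delta$. A point of $Gx$ close to $w$ shows that $l(g)=d(x,gx)$ is coarsely $\delta$-regular. So Theorem \ref{th:main} applies.
\end{proof}

\end{document}
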